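\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm O}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\End}{End}
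\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The orthosymplectic supergroup in characteristic $p$]{The first fundamental theorem of invariant theory for the orthosymplectic supergroup in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the odd characteristics $p$ in which the first fundamental theorem of invariant theory holds for the orthosymplectic supergroup of superdimension $(m|2n)$. When $mn\ne0$, Brauer diagrams span the invariants in all tensor powers of the natural module if and only if $p>m+2n$. In that range the invariants and their relations are the reductions of those in characteristic zero. The proof rests on a vanishing theorem for local cohomology along the odd nilpotent cone. The same method gives Schur--Weyl duality for $\GL(m|n)$ in all degrees when $p>m+n$, which answers a question of Coulembier, Etingof, Kleshchev and Ostrik.
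\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first fundamental theorem (FFT) for a classical group or supergroup asserts that every invariant tensor is built from the defining data by permuting tensor factors. For the general linear, orthogonal and symplectic groups, De Concini and Procesi \cite{DP} showed that it remains true in every odd characteristic.

Over the complex numbers, the FFT for the general linear supergroup is due to Sergeev and to Berele and Regev \cite{S,BR}. For the orthosymplectic supergroup it was stated by Sergeev \cite{S}. Lehrer and Zhang \cite[Theorem 4.3]{LZ1} proved it by a geometric reduction to the general linear case, and a further proof appears in \cite{DLZ}. The relations among the invariants were then determined in \cite{LZ2,Z}.

In positive characteristic, supergroups behave differently from groups. Coulembier, Etingof, Kleshchev and Ostrik \cite[Theorem B]{CEKO} proved that if $mn\ne0$ and the FFT holds for $\GL(m|n)$ in all degrees, then $p>m+n$. They proved the converse for $\GL(1|1)$, and left it as an open question in general. They also found orthosymplectic ranks in which the FFT fails \cite[\S3.4]{CEKO}, and Janosko and Martirosyan \cite{JM} recently exhibited a failure for $\osp(1|2)$ with $p=3$. It is easy to see that the FFT holds in a \emph{fixed} degree for large $p$. The difficulty is to find a single prime which serves for all degrees. We know of no earlier result of this kind for $\OSp(m|2n)$ with $mn\neq0$.

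Our main result, Theorem \ref{thm:fft}, is that for an odd prime $p$,
\[
\text{the FFT holds for $\OSp(m|2n)$ in all degrees}
\iff mn=0\ \text{ or }\ p>m+2n .
\]
Corollary \ref{cor:brauer} gives the consequences for the Brauer category and the Brauer algebra, including the second fundamental theorem. Theorem \ref{thm:gl} is the corresponding statement for $\GL(m|n)$, with the condition $p>m+n$, and settles the question of \cite{CEKO}. Thus in both families the condition is that $p$ exceed the total dimension of the natural module. For smaller $p$ we give an explicit degree in which the orthosymplectic FFT fails, but we do not describe the missing invariants. All our statements concern tensor powers. We make no claim about the polynomial form of the FFT, which in characteristic $p$ cannot be deduced from them by polarisation.

The proof is an induction from $(m-2|2n-2)$ to $(m|2n)$. The Key Lemma \ref{lem:key} says that an invariant which vanishes on the smaller space is the `integral' of an invariant of the underlying even group. An argument with symmetric groups shows that all such integrals are combinations of Brauer diagrams. The Key Lemma is proved in Sections \ref{sec:local} and \ref{sec:key} by regarding the relative cochain complex of the supergroup as a sheaf on the odd part of its Lie superalgebra.

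Several ideas come from elsewhere. The cochain complex is the one used in \cite{BKN}. Restriction to the smaller space is an instance of the Duflo--Serganova functor, whose localisation is treated in characteristic zero in \cite[\S11]{GHSS} and \cite{SS}. The statement of the Key Lemma is suggested by Coulembier's description of tensor ideals in characteristic zero \cite{C}. Bounding local cohomology one stratum at a time is modelled on work of Duflot and Symonds in group cohomology \cite{Du,Sy}. Finally, deducing non-surjectivity from premature non-injectivity is the strategy of \cite{CEKO}.

\section{Linear superalgebra and modular representations}

\subsection{The orthosymplectic supergroup}
Throughout, $\kk$ is a field of characteristic $p>2$, and $\fo=\Z_{(p)}$. Invariants commute with field extension, so we take $\kk$ algebraically closed. Let $V=V_0\oplus V_1$ have superdimension $(m|2n)$, with a nondegenerate even supersymmetric form $\beta=\beta_0+\beta_1$, where $\beta_i$ is the component on $V_i$. We regard $G=\OSp(V)$ as the Harish-Chandra pair formed by
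\[
G_0=\Or(V_0)\times\Sp(V_1),\qquad \fg=\osp(V)=\fg_0\oplus\fg_1 .
\]
Elements of $\fg$ are operators on $V$, and $\fg_1\cong V_0\ot V_1$ as $G_0$-module. For a $G$-module $X$, the space $X^G$ consists of the $G_0$-invariants killed by $\fg_1$.

Write $T^r=(V^*)^{\ot r}$, on which $\Sym_r$ acts by signed permutations, and $I^r=(T^r)^G$. Since $-1\in G_0$, we have $I^r=0$ for odd $r$. An orthonormal basis of $V_0$ and a symplectic basis of $V_1$ define $\fo$-forms of these objects. Let $I^r_\fo$ be the intersection of $T^r_\fo$ with the invariants over $\Q$. This is a pure sublattice, so
\begin{equation}\label{eq:semi}
I^r_\fo\ot\kk\subseteq I^r .
\end{equation}

Let $M_r$ be the free $\fo$-module on the pairings of $\{1,\dots,2r\}$. Let
\[
\kappa,\ \kappa_0,\ \kappa_1:M_r\longrightarrow T^{2r}_\fo
\]
be the $\Sym_{2r}$-maps which send $\{1,2\},\dots,\{2r-1,2r\}$ to $\beta^{\ot r}$, $\beta_0^{\ot r}$ and $\beta_1^{\ot r}$ respectively. We use the same letters after change of scalars. In terms of Specht modules, $M_r\ot\Q=\bigoplus_{\la\vdash r}S^{2\la}$ \cite[VII.2]{Mac}. We shall use the following known results.

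\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\rm(\cite{LZ1,LZ2,Z})} The map $\kappa:M_r\ot\Q\to I^{2r}_\fo\ot\Q$ is surjective. Its kernel is the sum of the $S^{2\la}$ with $\la_{m+1}>n$. In particular it is bijective if $r<(m+1)(n+1)$.
\item {\rm(\cite{DP})} If $mn=0$, then $\kappa:M_r\ot\kk\to I^{2r}$ is surjective.
\end{enumerate}
\end{theorem}

\subsection{A lemma on symmetric groups}
We treat two cases together, indexed by $\theta\in\{1,2\}$. For $\theta=2$, let $M_r$ be as above and $\Sigma_\la=S^{2\la}$. For $\theta=1$, let $M_r$ be the bimodule $\fo\Sym_r$ and $\Sigma_\la=S^\la\boxtimes S^\la$. In both cases $M_r\ot\Q=\bigoplus_{\la\vdash r}\Sigma_\la$. Write $M_r[\la]=M_r\cap\Sigma_\la$. Similarly $M_r[\la_1>b]$ is the intersection of $M_r$ with the sum of the $\Sigma_\la$ with $\la_1>b$, and so on.

\begin{lemma}\label{lem:box}
If $p>a+\theta b$, then
\[
M_r=\sum_{\la\subseteq(b^a)}M_r[\la]+M_r[\la_{a+1}>0]+M_r[\la_1>b].
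\]
\end{lemma}
\begin{proof}
We use induction on $r$. The module $M_r$ is generated by $M_{r-1}$, embedded by adjoining a fixed point or a pair. By Pieri's rule, $M_{r-1}[\la]$ generates a submodule $Y_\la$ whose constituents are modules $\Sigma_\mu$ with $\mu$ obtained from $\la$ by adding a box. Hence the last two summands for $r-1$ generate submodules of the last two summands for $r$.

Let $\la\subseteq(b^a)$, and let the new box of $\mu$ lie in row $i\le a+1$. The sum of all transpositions acts on $\Sigma_\mu$ by the content sum of $\theta\mu$. This equals $\theta(\theta\la_i+1-i)$ plus a constant depending only on $\la$. The integers $\theta\la_i+1-i$ are distinct and lie in $[-a,\theta b]$, so they are distinct modulo $p$. Therefore $Y_\la\subseteq\sum_\mu M_r[\mu]$, and each $M_r[\mu]$ lies in one of the stated summands.
\end{proof}

\begin{corollary}\label{cor:nil}
Let $A,B$ be vector spaces with $\dim A+\dim B<p$, and let $j>\dim A\cdot\dim B$. Then $1=u+v$ in $\kk\Sym_j$, where $u$ kills $A^{\ot j}$ and $v$ kills $B^{\ot j}\ot\sgn$.
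\end{corollary}
\begin{proof}
Take $\theta=1$, $a=\dim A$ and $b=\dim B$. The first sum in Lemma \ref{lem:box} is empty. By Schur--Weyl duality over $\Q$, the other two summands kill $(\fo^a)^{\ot j}$ and $(\fo^b)^{\ot j}\ot\sgn$ respectively.
\end{proof}

In Sections \ref{sec:fft}--\ref{sec:key}, $M_r$ is the module of pairings.

\subsection{Good filtrations}
Let $L$ be a product of a torus and of general linear, orthogonal and symplectic groups whose natural modules have dimension less than $p$. Good filtrations refer to the identity component $L^\circ$. As $L/L^\circ$ is a $2$-group, $H^a(L,Y)$ embeds in $H^a(L^\circ,Y)$.

The good filtration dimension $\gfd Y$ is the least $a\ge0$ such that $H^b(L^\circ,Y\ot Y')=0$ for all $b>a$ and all $Y'$ with a good filtration. The natural modules and their duals have good filtrations, and so do tensor products of modules with good filtrations \cite{Mat}. Moreover \cite[\S3]{FP}
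\[
\gfd(Y\ot Y')\le\gfd Y+\gfd Y'.
\]

For finite dimensional $Y$, let $\|Y\|$ be the maximum of $\sum_{\alpha>0}|\langle\mu,\alpha^\vee\rangle|$ over the weights $\mu$ of $Y$. This is subadditive for tensor products, and $\|A\|\le\dim A-1$ for a nonzero natural module $A$. We write $Y^{(s)}$ for Frobenius twists and $\Gamma^j$ for divided powers.

Call $W$ \emph{small} if, up to a character, it is a direct summand of $A\ot B$, where $A,B$ are natural modules or their duals and $\dim A+\dim B<p$. In that case
\begin{equation}\label{eq:norm}
\|W\|+2\le\dim A+\dim B\qquad(W\ne0).
\end{equation}

\begin{lemma}\label{lem:gfd}
\begin{enumerate}
\item For any finite dimensional $Y$, we have $\gfd Y^{(1)}\le\|Y\|$.
\item If $W$ is small, then $\Lambda^jW$ and $S^jW$ have good filtrations, and $\gfd\Gamma^jW\le j\|W\|/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For dominant $\la$, write $\langle\la+\rho,\alpha^\vee\rangle=pn_\alpha+d_\alpha$ with $0<d_\alpha\le p$. The strong linkage principle implies that the simple module of highest weight $\la$ has good filtration dimension at most $\sum_{\alpha>0}n_\alpha$ \cite[II.6.6, 6.13, 6.20]{J}. If $\la=p\mu$, then $n_\alpha=\langle\mu,\alpha^\vee\rangle$, because $0<\langle\rho,\alpha^\vee\rangle<p$. Applying this to the composition factors of $Y^{(1)}$ proves (1).

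By the Cauchy formula \cite{ABW}, $\Lambda^j(A\ot B)$ is filtered by tensor products of a Schur module for $A$ and a Weyl module for $B$. They are indexed by $\la$ and its conjugate, where $\la$ fits in a $\dim A\times\dim B$ rectangle. Such a $\la$ is a $p$-core, so these products are direct summands of $A^{\ot j}\ot B^{\ot j}$. Hence $\Lambda^j(A\ot B)$ has a good filtration, and so has its summand $\Lambda^jW$. The left resolution of $S^jW$ by the modules $\Lambda^iW\ot S^{j-i}W$, $i\ge1$, gives the claim for $S^jW$ by induction.

Let $\bar S(W)$ be the quotient of $S(W)$ by the ideal generated by $W^{(1)}$. Dualising the filtration of $S(W^*)$ by the powers of the corresponding ideal, we see that $\Gamma(W)$ has a filtration with associated graded module $\bar S(W)\ot\Gamma(W)^{(1)}$. Further, $\bar S(W)$ has the left Koszul resolution $S(W)\ot\Lambda(W)^{(1)}$. So $\gfd\Gamma^jW$ is at most the maximum of $\gfd(\Lambda^aW\ot\Gamma^bW)^{(1)}$ over $p(a+b)\le j$. Now apply (1).
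\end{proof}

\section{Invariant theory for the orthosymplectic supergroup}\label{sec:fft}

\subsection{Statement of the key lemma}
Let $S=\kk[\fg_1]$ be the ordinary polynomial ring on the vector space $\fg_1$. The elements of
\[
C(V)=(S\ot T^{2r})^{G_0}
\]
are the equivariant polynomial maps $f:\fg_1\to T^{2r}$. Define $(\delta f)(x)=x\cdot f(x)$. Equivariance gives $x^2\cdot f(x)=df_x([x^2,x])=0$. So $C(V)$ is a complex, graded by polynomial degree. Write $H^t(V)$ for its cohomology; then $H^0(V)=I^{2r}$.

Put $d=\min(\lfloor m/2\rfloor,n)$. Fix orthogonal decompositions
\[
V=V[j]\oplus W[j]\qquad(0\le j\le d),
\]
where $W[j]$ has superdimension $(2j|2j)$ and $W[j]\subset W[j+1]$.

\begin{lemma}[Key Lemma]\label{lem:key}
Suppose $p>m+2n$.
\begin{enumerate}
\item We have $H^1(V)=0$ for every $r$.
\item There are linear maps $\int:(T^{2r})^{G_0}\to I^{2r}$, commuting with all $G$-homomorphisms $T^{2r}\to T^{2r'}$, with the following property. If $d=0$, they are surjective. If $d>0$, their images contain every invariant whose restriction to $V[1]$ is zero.
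\end{enumerate}
\end{lemma}

The proof occupies Sections \ref{sec:local} and \ref{sec:key}, which are independent of the rest of this section.

\subsection{First fundamental theorem}

\begin{theorem}\label{thm:fft}
The map $\kappa:M_r\ot\kk\to I^{2r}$ is surjective for all $r$ if and only if $mn=0$ or $p>m+2n$. When $p>m+2n$, we also have $I^{2r}=I^{2r}_\fo\ot\kk$.
\end{theorem}
\begin{proof}
The case $mn=0$ is Theorem \ref{thm:known}(2), and necessity is Proposition \ref{prop:fail} below. Assume $p>m+2n$, and let $B^{2r}$ be the image of $\kappa$ over $\kk$.

\emph{Step 1: $I^{2r}=I^{2r}_\fo\ot\kk$.}
By Lemma \ref{lem:gfd}, each homogeneous component of $S\ot T^{2r}$ has a good filtration. The dimension of its $G_0^\circ$-invariants is therefore determined by its character, and is the same as in characteristic zero. So the lattice of $G_0^\circ$-invariants reduces onto the invariants over $\kk$. Taking fixed points of a reflection gives the same for $G_0$. Thus $C(V)=C_\fo\ot\kk$ for a complex $C_\fo$ of finitely generated free $\fo$-modules with $H^0(C_\fo)=I^{2r}_\fo$. Now $H^1(C_\fo)\ot\kk$ embeds in $H^1(V)=0$. Hence $H^1(C_\fo)=0$, and the universal coefficient theorem gives the claim.

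\emph{Step 2: small partitions.}
Let $\la\vdash r$ with $\la\subseteq(n^m)$. All hook lengths of $2\la$ are less than $p$. So the central idempotent $e_\la$ of $S^{2\la}$ lies in $\fo\Sym_{2r}$, and $M_r[\la]=e_\la M_r$ has simple reduction. By Step 1 and Theorem \ref{thm:known}(1), $e_\la I^{2r}$ has dimension $\dim S^{2\la}$.

Apply \eqref{eq:semi} and both parts of Theorem \ref{thm:known} to $V_0$. They show that $\kappa_0$ is nonzero on $e_\la M_r\ot\kk$. Since $\kappa_0$ is obtained from $\kappa$ by restriction to $V_0$, the map $\kappa$ is nonzero, hence injective, on this simple module. By dimension,
\begin{equation}\label{eq:small}
e_\la I^{2r}\subseteq B^{2r}\qquad\text{for }\la\subseteq(n^m).
\end{equation}

\emph{Step 3: the image of $\int$ lies in $B^{2r}$.}
We use induction on $r$, the case $r=0$ being clear. Let $D$ be the span of the $\Sym_{2r}$-translates of $(T^{2r-2})^{G_0}\ot\beta$. Permutations and the map $h\mapsto h\ot\beta$ are $G$-homomorphisms. So $\int D\subseteq B^{2r}$ by induction.

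By Theorem \ref{thm:known}(2), $(T^{2r})^{G_0}$ is spanned by the translates of the tensors $\beta_0^{\ot a}\ot\beta_1^{\ot(r-a)}$. Modulo $D$ we may replace any factor $\beta_1$ by $-\beta_0$. Hence
\[
(T^{2r})^{G_0}=D+\kappa_0(M_r\ot\kk),\qquad \kappa_1\equiv(-1)^r\kappa_0\pmod D .
\]
By Theorem \ref{thm:known}(1), $\kappa_0$ kills $M_r[\la_{m+1}>0]$ and $\kappa_1$ kills $M_r[\la_1>n]$. Lemma \ref{lem:box} now gives
\[
(T^{2r})^{G_0}=D+\sum_{\la\subseteq(n^m)}\kappa_0(e_\la M_r\ot\kk).
\]
The map $\int$ sends the summand indexed by $\la$ into $e_\la I^{2r}$, and \eqref{eq:small} completes this step.

\emph{Step 4: induction on $d$.}
If $d=0$, then $\int$ is surjective and we are done. Otherwise let $f\in I^{2r}$. By induction, the restriction of $f$ to $V[1]$ is a combination of pairings. Subtracting the same combination for $V$, we may assume that this restriction is zero. Then $f$ lies in the image of $\int$, and so in $B^{2r}$.
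\end{proof}

\subsection{Failure in small characteristic}

\begin{proposition}\label{prop:fail}
Let $mn\ne0$ and $2<p\le m+2n$. Put
\[
r=\begin{cases} m(p-1)/2+n+1&\text{if }p<2n,\\ (m+1)n+p-2n&\text{if }p>2n.\end{cases}
\]
Then $\kappa:M_r\ot\kk\to I^{2r}$ is neither injective nor surjective.
\end{proposition}
\begin{proof}
In both cases $r<(m+1)(n+1)$. So $\dim I^{2r}\ge\dim M_r\ot\kk$ by \eqref{eq:semi} and Theorem \ref{thm:known}(1), and it suffices to show that $\kappa$ is not injective.

Let $p<2n$. Apply $\kappa$ to the sum of all pairings, and evaluate the resulting supersymmetric form on $2r$ basis vectors. The value is zero if an odd vector is repeated. Otherwise, since $2r>m(p-1)+2n$, some even basis vector occurs $a\ge p$ times. The value is then an integer multiple of the number of pairings of $a$ objects. That number is $0$ for odd $a$ and $1\cdot3\cdots(a-1)$ for even $a$, so it is divisible by $p$.

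Now let $p=2n+s$ with $1\le s\le m$. Let $U$ be purely even of dimension $2r$, and let $A=S(V^*\ot U)$ be the supersymmetric algebra of functions of $2r$ even vectors $v_i$. Consider the $\GL(U)$-map
\[
\phi:S(S^2U)\longrightarrow A,\qquad z_{ij}\mapsto\beta(v_i,v_j).
\]
On the weight space of weight $(1^{2r})$ it is $\kappa$. Put $\Delta_a=\det(z_{ij})_{i,j\le a}$ and
\[
P=\Delta_{m+1}^{\,n-1}\Delta_{m+1+s}.
\]
This is a nonzero highest weight vector of weight $\mu=((2n)^{m+1},2^s)\vdash2r$. As $\mu$ is $p$-restricted, the simple module of highest weight $\mu$ has a nonzero weight space of weight $(1^{2r})$ \cite[\S6.4]{Gr}. It is therefore enough to prove that $\phi(P)=0$ over $\kk$.

We omit $\phi$ from the notation and compute in the torsion free ring $A_\fo[\Delta_m^{-1}]$. Write the Schur complement of $(z_{ij})_{i,j\le m}$ in $(z_{ij})_{i,j\le m+1+s}$ as
\[
\begin{pmatrix}q&w^t\\ w&Q\end{pmatrix},\qquad Q\text{ of size }s\times s .
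\]
Then $P=\Delta_m^nq^{n-1}\bigl(q\det Q-w^t\operatorname{adj}(Q)w\bigr)$. Over $\Q$, the highest weights $\nu$ of $\GL(U)$ in $A$ satisfy $\nu_{m+1}\le2n$ \cite{BR}. Thus $\Delta_{m+1}^{n+1}=0$, that is, $q^{n+1}=0$.

Apply to this equation the polarisation operators which replace $v_{m+1}$ by $v_{m+1+i}$ and by $v_{m+1+j}$. After division by $2(n+1)$ we obtain
\[
2n\,q^{n-1}w_iw_j=-q^nQ_{ij}.
\]
It follows that
\[
2nP=(2n+s)\,\Delta_m^nq^n\det Q .
\]
Since $2n+s=p$ and $p\nmid2n$, the element $P$ vanishes in $A[\Delta_m^{-1}]$ over $\kk$. Finally, $\Delta_m$ is not a zero divisor in $A$, because its component of degree zero in the odd variables is a nonzero polynomial. So $P$ vanishes in $A$.
\end{proof}

\section{Brauer diagrams and endomorphism algebras}

The functor $F$ of \cite[Theorem 5.4]{LZ1}, from the Brauer category with parameter $m-2n$ to $G$-modules, is defined over $\kk$ by the same formulae. Bending strands identifies its effect on $(a,b)$-diagrams, $a+b=2r$, with the map $\kappa$.

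\begin{corollary}\label{cor:brauer}
The functor $F$ is full if and only if $mn=0$ or $p>m+2n$. If $p>m+2n$, then
\[
B_r(m-2n)\longrightarrow\End_G(V^{\ot r})
\]
is surjective for every $r$. Its kernel corresponds to $M_r[\la_{m+1}>n]\ot\kk$, and
\[
\dim\End_G(V^{\ot r})=\sum_{\la\vdash r,\ \la_{m+1}\le n}\dim S^{2\la}.
\]
In particular the map is bijective precisely when $r<(m+1)(n+1)$.
\end{corollary}
\begin{proof}
Fullness and the dimension follow from Theorems \ref{thm:fft} and \ref{thm:known}(1). The pure sublattice $M_r[\la_{m+1}>n]$ is killed by $\kappa$, and its reduction has the same dimension as the kernel.
\end{proof}

\section{Local cohomology along the nilpotent cone}\label{sec:local}

In this section and the next, $p>m+2n$ and $X=T^{2r}$.

\subsection{Sheaves with a differential}
Let $G_0\times\Gm$ act on $\fg_1$, with $\Gm$ acting by dilations. `Stable' and `equivariant' refer to this group. The action of $\Gm$ gives a grading in which linear forms have degree $1$.

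Let $x_a$ be a basis of $\fg_1$, with coordinate functions $y_a$. On an equivariant quasi-coherent sheaf $M$ on a stable subvariety $Y\subseteq\fg_1$ we have the operator
\[
\mu=\tfrac12\sum_{a,b}y_ay_b[x_a,x_b],
\]
where $[x_a,x_b]\in\fg_0$ acts by differentiating the action of $G_0$. It is $\cO_Y$-linear because $[x^2,x]=0$. On the fibre at $x$ it is the action of $x^2$.

Let $\cD(Y)$ be the category of pairs $(M,\delta)$, where $\delta:M\to M$ is $\cO_Y$-linear, $G_0$-equivariant, of degree $1$, and $\delta^2=\mu$. An example is $\cO_Y\ot X$ with $\delta=\sum y_a\ot x_a$. This is a Grothendieck abelian category. Forgetting $\delta$ has an exact left adjoint, given by the sum of $M$ and a shift of $M$. So injective objects of $\cD(Y)$ are injective as equivariant sheaves.

If $M\to J^\bullet$ is an injective resolution, then $\Gamma(Y,J^\bullet)^{G_0}$ is a double complex, since $\mu$ kills invariant sections. Denote its $\delta$-degree by $i\in\Z$ and its resolution degree by $j\ge0$. Let $\HH^t(Y,M)$ be the cohomology of the \emph{direct sum} total complex. This defines a cohomological functor on the bounded below derived category of $\cD(Y)$.

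The total complex is the union of its subcomplexes $i\ge i_0$. Each of these has a convergent spectral sequence whose nonzero terms are the equivariant cohomology groups
\[
E_1^{i,j}=H^j_{G_0}(Y,M)_i\qquad(i\ge i_0).
\]
Two consequences follow. First, $\HH^t(Y,M)=0$ if these groups vanish for all $i+j=t$. Second, $\HH$ can be computed from any resolution in $\cD(Y)$ whose terms have no higher equivariant cohomology. In particular $\HH$ commutes with increasing unions and with direct images under closed embeddings. By Lemma \ref{lem:gfd},
\[
\HH^t(\fg_1,\cO\ot X)=H^t(V).
\]

For a closed stable $Z\subseteq Y$, define $\HH_Z(Y,M)$ using sections supported on $Z$. An injective equivariant sheaf is a summand of a sheaf coinduced from an injective quasi-coherent sheaf. Hence its restriction to $Y\setminus Z$ is injective, and its subsheaf of sections supported on $Z$ is a direct summand. We therefore have excision and the usual long exact sequences with supports. For locally closed stable $Z$, write $\HH^t_Z$ for $\HH^t_Z(Y,\cO\ot X)$, where $Y\subseteq\fg_1$ is any stable open set in which $Z$ is closed.

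Suppose $Z$ is smooth of codimension $c$, with normal bundle $\nu$. Its local cohomology sheaves vanish outside degree $c$, so
\[
\HH^t_Z=\HH^{t-c}\bigl(Y,\cH^c_Z(\cO)\ot X\bigr).
\]
The annihilators of the powers of the ideal of $Z$ filter $\cH^c_Z(\cO)$, with quotients
\[
P_l=\det\nu\ot\Gamma^l\nu\qquad(l\ge0).
\]
Consequently
\begin{equation}\label{eq:crit}
\HH^t_Z=0\quad\text{if}\quad\HH^{t-c}(Z,P_l\ot X)=0\ \text{ for all }l .
\end{equation}

\subsection{The origin}
\begin{lemma}\label{lem:origin}
We have $\HH^t_{\{0\}}=0$ for $t>0$. There is a surjection $X^{G_0}\to\HH^0_{\{0\}}$ which is natural for $G$-homomorphisms.
\end{lemma}
\begin{proof}
We may assume $\fg_1\ne0$. Fix a trivialisation of the trivial $G_0$-module $\det\fg_1$. Then $P_l$ is $\Gamma^l\fg_1$, placed in degree $-c-l$. Its contributions to $\HH^t_{\{0\}}$ are the groups $H^j(G_0,\Gamma^l\fg_1\ot X)$ with $t=j-l$. By Lemma \ref{lem:gfd} and \eqref{eq:norm}, these vanish unless $j\le l(m+2n-2)/p$. So the only contribution with $t\ge0$ has $j=l=0$. It is $X^{G_0}$, and comes from the subobject $P_0\ot X$.
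\end{proof}

We define $\int$ to be the composite $X^{G_0}\to\HH^0_{\{0\}}\to H^0(V)$.

\subsection{Nilpotent orbits}
Let $\cN\subseteq\fg_1$ be the cone of nilpotent operators. It consists of finitely many $G_0$-orbits, with smooth stabilisers, by Richardson's argument \cite{R}, which we recall. The group $\GL(V_0)\times\GL(V_1)$ has finitely many orbits on nilpotent odd operators, classified by graded Jordan type, and its orbit maps are separable. The $(+1)$-eigenspace $\fg^+$ of the adjoint is a complement to $\fg$ in $\gl(V)$, with $[\fg^+,\fg]\subseteq\fg^+$. Hence
\[
[\gl(V)_0,x]\cap\fg_1=[\fg_0,x]\qquad(x\in\fg_1).
\]
So each $G_0$-orbit is separable, and is open in the intersection of the larger orbit with $\fg_1$. Being finite in number, the orbits in $\cN$ are stable under dilations.

Fix $0\ne x\in\cN$, with orbit $\Omega$, and put $e=x^2$. Let $K$ be the stabiliser in $G_0$ of the line $\kk x$, acting on that line by the character $\chi$. Taking fibres identifies $\cD(\Omega)$ with the category of $K$-modules $M$ with a $K$-map $\delta:M\to M\ot\chi^{-1}$ whose square is the action of $e\in\operatorname{Lie}K$. Under this identification,
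\[
E_1^{i,j}=H^j(K,M\ot\chi^{-i}),\qquad \nu=(\fg_1/[\fg_0,x])\ot\chi^{-1}.
\]

\begin{lemma}\label{lem:curved}
If $e\ne0$, then $\HH^*(\Omega,M)=0$ for every $M\in\cD(\Omega)$.
\end{lemma}
\begin{proof}
The central element $z=(1,-1)$ of $G_0$ lies in $K$, and $\chi(z)=-1$. Thus $\cD(\Omega)$ is a symmetric tensor category, with differential $\delta\ot1+z\ot\delta$ on tensor products and with the sign rule determined by $z$. A $K$-module killed by $e$ is an object with $\delta=0$.

Let $\Phi=\kk\oplus\chi$, where $\delta$ maps the first summand identically onto the second. The extension $0\to\chi\to\Phi\to\kk\to0$ has a class $\zeta\in\Ext^1(\kk,\chi)$. The map from the second summand back to the first is a contracting homotopy for $\delta$ on $\Phi\ot J$, natural in $J$. Hence $\HH^*(\Omega,\Phi\ot M)=0$, and multiplication by $\zeta$ is an isomorphism $\HH^t(\Omega,M)\to\HH^{t+1}(\Omega,\chi\ot M)$. It therefore suffices to show that $\zeta$ is nilpotent.

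Choose a parity $\epsilon$ with $eV_\epsilon\ne0$, and let $s$ be maximal with $e^sV_\epsilon\ne0$. The $K$-module $Y=e^{s-1}V_\epsilon$ satisfies $eY\ne0=e^2Y$. Put
\[
Y^e=\ker(e|_Y),\qquad A=Y/Y^e,\qquad B=Y^e/eY .
\]
Then $eY\cong\chi^2\ot A$. The modules $Y/eY$ and $Y^e$ are killed by $e$, and they define classes
\[
a\in\Ext^1(A,B),\qquad b\in\Ext^1(B,\chi^2\ot A).
\]

Make $Y\oplus(\chi\ot A)$ an object of $\cD(\Omega)$, with $\delta$ given by the projection $Y\to A$ and by $e:A\to Y$. This object has a filtration with successive quotients
\[
\chi^2\ot A,\qquad B\oplus(\chi\ot A),\qquad A .
\]
The two adjacent extension classes have components $(b,\zeta\ot1)$ and $(a,\zeta\ot1)$, and their Yoneda product is zero. Thus
\begin{equation}\label{eq:zeta}
\zeta^2\ot1_A=\pm\,b\circ a .
\end{equation}

Consider $a^{\ot j}\in\Ext^j(A^{\ot j},B^{\ot j})$, formed in the category of $K$-modules killed by $e$. As $a$ has odd degree, $\sigma\circ a^{\ot j}=\sgn(\sigma)\,a^{\ot j}\circ\sigma$ for $\sigma\in\Sym_j$. Since $\dim A+\dim B<p$, Corollary \ref{cor:nil} gives
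\[
a^{\ot j}=a^{\ot j}\circ(u+v)=0\qquad\text{for large }j .
\]
The $j$th tensor power of \eqref{eq:zeta} now shows that $\zeta^{2j}\ot1_{A^{\ot j}}=0$. Finally $0<\dim A<p$, so $\kk$ is a direct summand of $A^{\ot j}\ot(A^{\ot j})^*$. Hence $\zeta^{2j}=0$.
\end{proof}

\begin{lemma}\label{lem:flat}
If $e=0$, then $\HH^t_\Omega=0$ for $t\ge0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the stabiliser and the normal space.}
The subspaces $E=xV_1\subset V_0$ and $F=xV_0\subset V_1$ are isotropic of the same dimension $k\ge1$, and $x$ is a nondegenerate element of $E\ot F$. The space $V'=\ker x/\operatorname{im}x$ has superdimension $(m'|2n')=(m-2k|2n-2k)$. Let $G_0'$ and $\fg'$ be its even group and Lie superalgebra.

We have $K=L\ltimes N$, with $L\cong\Gm\times\GL_k\times G_0'$. Here $N$ is the unipotent radical of the parabolic subgroup fixing $E$ and $F$. It is a central extension of vector groups, whose summands as $L$-modules are
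\begin{equation}\label{eq:W}
E\ot V_0',\qquad F\ot V_1',\qquad\Lambda^2E,\qquad S^2F .
\end{equation}
The letter $W$ will range over the nonzero modules in this list. They are small.

Write $V=V'\oplus V''$ as $L$-module, with $V''$ the $x$-stable orthogonal complement of a lift of $V'$. Then $x$ is exact on $V''$. Correspondingly $\fg=\fg'\oplus\fa$, where $\fa$ is a direct summand of $(V'\ot V'')\oplus(V''\ot V'')$. So $\operatorname{ad}x$ is zero on $\fg'$ and exact on $\fa$. It identifies $\fa_1/[x,\fa_0]$ with the twist by $\chi^{-1}$ of the centraliser $\gl_k\oplus\operatorname{Lie}N$ of $x$ in $\fa_0$. Therefore, as $L$-module,
\begin{equation}\label{eq:nu}
\nu\cong(\fg_1'\ot\chi^{-1})\oplus(\gl_k\ot\chi^{-2})\oplus\bigoplus_W(W\ot\chi^{-2}).
\end{equation}
All these summands are small.

\emph{Step 2: weights.}
Since $(k+m')+(k+2n')<p$, we can choose rational numbers $\alpha_0,\alpha_1$ with
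\[
\alpha_0+\alpha_1=1,\qquad p\alpha_0>k+m',\qquad p\alpha_1>k+2n' .
\]
There is a rational cocharacter of the centre of $L$ with weights $\alpha_0,\alpha_1,0$ on $E,F,V'$. Write $w(Y)$ for the weight of an $L$-module $Y$ which has a single weight. Then $w(\chi)=1$, and the modules \eqref{eq:W} have weights $\alpha_0,\alpha_1,2\alpha_0,2\alpha_1$. From \eqref{eq:norm} we obtain
\begin{equation}\label{eq:ineq}
\|W\|+2<p\,w(W),\qquad\|W\|<p\,(2-w(W)).
\end{equation}
Choose $\varepsilon>0$ with $\|W\|+2+\varepsilon\le p\,w(W)$ for all $W$. Put $h(Y)=w(Y)+\gfd Y$; this is subadditive for tensor products. As the $w(W)$ are positive, every finite dimensional $K$-module is filtered by $L$-modules of a single weight on which $N$ acts trivially.

\emph{Step 3: the cohomology of $K$.}
Let $Y$ be such an $L$-module, and suppose $H^j(K,Y\ot\chi^{-i})\ne0$. Write $u^+=\max(u,0)$. We claim that for some $\sigma\ge0$,
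\begin{equation}\label{eq:est}
\begin{aligned}
i+j&\le h(Y)+\sum_W(1-w(W))^+\dim W-\varepsilon\sigma,\\
i&\ge w(Y)-2\dim N-2p\sigma .
\end{aligned}
\end{equation}

The cohomology of the vector group $W$ is, $\GL(W)$-equivariantly,
\[
\Lambda\Bigl(\bigoplus_{s\ge0}W^{*(s)}\Bigr)\ot S\Bigl(\bigoplus_{s\ge1}W^{*(s)}\Bigr),
\]
with exterior generators in degree $1$ and polynomial generators in degree $2$ \cite[I.4.27]{J}. Apply the Hochschild--Serre spectral sequence, first to the central vector subgroup of $N$ and then to the quotient of $N$ by it. We find that $H^a(L,Y\ot Y'\ot\chi^{-i})\ne0$ for some $a$ and some tensor product $Y'$ of modules $\Lambda^bW^{*(s)}$ and $S^bW^{*(s)}$ occurring above, with $j=a+\deg Y'$. This forces $i=w(Y)+w(Y')$ and $a\le\gfd Y+\gfd Y'$. Hence $i+j$ is at most $h(Y)$ plus the sum of $\deg+h$ over the factors of $Y'$.

We estimate these terms by Lemma \ref{lem:gfd}. A factor $\Lambda^bW^*$ contributes $b(1-w(W))$, where $b\le\dim W$. A factor with $s\ge1$ contributes at most
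\[
b\bigl(2+p^{s-1}\|W\|-p^sw(W)\bigr)\le-\varepsilon bp^{s-1}.
\]
Let $\sigma$ be the sum of $bp^{s-1}$ over the factors with $s\ge1$. The first inequality of \eqref{eq:est} follows, and so does the second since $w(W)<2$.

\emph{Step 4: passage from $V$ to $V'$.}
Fix $l$ and $t$, and put $M=P_l\ot X$. Since $e=0$, the subcomplex $i\ge i_0$ computes the hypercohomology of $K$ with coefficients in the complex
\[
M\ot\chi^{-i_0}\longrightarrow M\ot\chi^{-i_0-1}\longrightarrow\cdots,
\]
which starts in degree $i_0$. By the K\"unneth formula, its cohomology in degree $i>i_0$ is $P_l\ot X'\ot\chi^{-i}$, where $X'=(V'^*)^{\ot2r}$. In degree $i_0$ it is $P_l\ot\ker(x|_X)\ot\chi^{-i_0}$.

The module $P_l\ot\ker(x|_X)$ does not depend on $i_0$. As $i_0\to-\infty$, the second inequality of \eqref{eq:est} forces $\sigma\to\infty$. The first then shows that this term eventually contributes nothing in total degree $t-c$. By \eqref{eq:crit}, it remains to prove that
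\begin{equation}\label{eq:goal}
H^j(K,P_l\ot X'\ot\chi^{-i})\ne0\quad\Longrightarrow\quad c+i+j<0 .
\end{equation}

\emph{Step 5: the estimate.}
The module $P_l\ot X'$ is filtered by tensor products of $X'$, of $\det\nu$, and of divided powers of the summands $Y$ of \eqref{eq:nu}. We have $h(X')=0$. By Lemma \ref{lem:gfd},
\[
h(\Gamma^bY)\le b\bigl(w(Y)+\|Y\|/p\bigr)\le0 .
\]
The last inequality follows from \eqref{eq:ineq} when $Y=W\ot\chi^{-2}$, and from $\|Y\|<p$ for the other two summands. Finally $c=\dim\nu$, so \eqref{eq:nu} gives
\[
c+h(\det\nu)=-k^2+\sum_W(w(W)-1)\dim W .
\]
Combining these with \eqref{eq:est}, we obtain
\begin{equation}\label{eq:final}
c+i+j\le-k^2+\sum_W(w(W)-1)^+\dim W .
\end{equation}
At most one $W$ has weight greater than $1$. It is $\Lambda^2E$ or $S^2F$, so its dimension is at most $k^2$, and its weight is less than $2$. Thus the right side of \eqref{eq:final} is negative, which proves \eqref{eq:goal}.
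\end{proof}

\begin{proposition}\label{prop:cone}
We have $\HH^t_\cN=0$ for $t>0$, and the image of $\HH^0_\cN\to H^0(V)$ is the image of $\int$.
\end{proposition}
\begin{proof}
Filter $\cN$ by closed sets, adding one orbit at a time. By \eqref{eq:crit} and Lemmas \ref{lem:curved} and \ref{lem:flat}, we have $\HH^t_{\cN\setminus\{0\}}=0$ for $t\ge0$. So $\HH^t_{\{0\}}\to\HH^t_\cN$ is surjective for $t\ge0$, and Lemma \ref{lem:origin} applies.
\end{proof}

\section{Proof of the key lemma}\label{sec:key}

\subsection{Splitting off the nonzero eigenvalues}
For $x\in\fg_1$, the operators $x^2|_{V_0}$ and $x^2|_{V_1}$ lie in the orthogonal and symplectic Lie algebras and have the same nonzero eigenvalues. So their characteristic polynomials are $\tau^{m-2d}q_x(\tau^2)$ and $\tau^{2n-2d}q_x(\tau^2)$, where
\[
q_x(u)=u^d+c_1(x)u^{d-1}+\dots+c_d(x).
\]
The invariant $c_i$ has degree $4i$, and $\cN$ is the common zero set of the $c_i$. The complex $C(V)$ is a complex of modules over the polynomial ring $R=\kk[c_1,\dots,c_d]$. Put $R_j=R/(c_{j+1},\dots,c_d)$.

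The ring of invariant polynomials on $\osp(W[j])_1$ is $R_j$. Indeed, by \cite{DP} the $\Or(2j)$-invariants are the functions of $x^2|_{W[j]_1}\in\mathfrak{sp}_{2j}$. In odd characteristic the invariants of $\mathfrak{sp}_{2j}$ are freely generated by the coefficients of the characteristic polynomial \cite[\S7]{J2}.

Restrict an element of $C(V)$ to $\osp(V[j])_1\times\osp(W[j])_1$, and restrict its values to $V[j]^{\ot2r}$. This gives a map of complexes
\begin{equation}\label{eq:res}
C(V)\longrightarrow C(V[j])\ot R_j .
\end{equation}

Fix $1\le k\le d$. Let $R'$ be the analogue of $R$ for $V[k]$, and let $q'$ and $q''$ be the generic polynomials for $R'$ and $R_k$, of degrees $d-k$ and $k$. A superscript $\circ$ will now mean that $q''(0)$ and the resultant of $q'$ and $q''$ have been inverted. The equation $q=q'q''$ makes
\[
D_k=(R'\ot R_k)^\circ
\]
an \'etale $R$-algebra. The schemes $\Spec D_k$, $1\le k\le d$, cover $U=\Spec R\setminus\{0\}$, since a point of $U$ can be written as $q=u^{d-k}q''$ with $q''(0)\ne0$.

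\begin{lemma}\label{lem:split}
The map \eqref{eq:res} induces an isomorphism
\[
H^*(V)\ot_RD_k\cong\bigl(H^*(V[k])\ot R_k\bigr)^\circ .
\]
\end{lemma}
\begin{proof}
Let $G_0',\fg'$ and $G_0'',\fg''$ belong to $V[k]$ and $W[k]$ respectively. A point of the smooth variety $\Spec(S\ot_RD_k)$ is an element $x$ together with a factorisation $q_x=q'q''$. The projection onto the kernel of $q''(x^4)$, along its image, is a polynomial in $x^4$ with coefficients in $D_k$. It is an even self-adjoint idempotent of rank $(2k|2k)$ which commutes with $x$. The even self-adjoint idempotents of this rank form the homogeneous space $G_0/(G_0'\times G_0'')$. Hence
\[
\Spec(S\ot_RD_k)\cong G_0\times^{G_0'\times G_0''}(\fg_1'\times\fg_1'')^\circ .
\]
Invariants commute with flat base change, so
\[
C(V)\ot_RD_k=\bigl(\kk[\fg_1'\times\fg_1'']^\circ\ot X\bigr)^{G_0'\times G_0''},
\]
with differential given by the action of $x'+x''$.

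Expand $X$ using $V^*=V[k]^*\oplus W[k]^*$. The operator $x''$ is invertible on $W[k]^*$. On a summand with a factor $W[k]^*$, apply $\frac12(x'')^{-1}$ to the first such factor, with the usual sign. This is a contracting homotopy, because odd operators on different factors anticommute. The one remaining summand gives the complex $(C(V[k])\ot R_k)^\circ$.
\end{proof}

\subsection{Completion of the proof}
Let $I_j=H^0(V[j])$, so that restriction gives maps $I_0\to I_1\to\dots\to I_d$. Composing \eqref{eq:res} with the projection of $H^*(V[j])$ onto degree zero gives an $R$-linear map $\rho_j:H^*(V)\to I_j\ot R_j$. Put $\rho=(\rho_0,\dots,\rho_d)$.

\begin{proposition}\label{prop:structure}
The map $\rho$ is injective, and $H^*(V)$ is generated over $R$ by $H^0(V)$. If $d=0$, then $\int$ is surjective. If $d>0$, then the sequence
\[
X^{G_0}\xrightarrow{\ \int\ }I_0\longrightarrow I_1\longrightarrow0
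\]
is exact.
\end{proposition}
\begin{proof}
If $d=0$, then $\cN=\fg_1$ and everything follows from Proposition \ref{prop:cone}. Let $d>0$, and assume the result for the $V[k]$ with $k\ge1$. Put $\rho_+=(\rho_1,\dots,\rho_d)$. Let
\[
Q\subseteq\bigoplus_{j\ge1}I_j\ot R_j
\]
be the $R$-submodule generated by the diagonal image of $I_1$. Set $I_{d+1}=0$, and choose a complement $J_j$ to $\ker(I_1\to I_j)$ in $\ker(I_1\to I_{j+1})$. Then $J_j$ embeds in $I_j$ and maps to zero in all later terms. It follows that
\begin{equation}\label{eq:Q}
Q\cong\bigoplus_{j=1}^dJ_j\ot R_j .
\end{equation}

We claim that $\rho_+$ identifies the sheaves on $U$ associated with $H^*(V)$ and $Q$. This may be checked after tensoring with each $D_k$. The ring $R_j$ is defined by the condition that $u^{d-j}$ divide $q$. Over $D_k$, where $q''(0)$ is a unit, this says that $u^{d-j}$ divides $q'$. So $R_j\ot_RD_k$ is zero for $j<k$, and is $(R'_{j-k}\ot R_k)^\circ$ for $j\ge k$.

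By Lemma \ref{lem:split} and transitivity of restriction, $\rho_+\ot D_k$ is therefore obtained from the map $\rho$ for $V[k]$ by tensoring with $R_k$ and localising. By induction it is injective, and its image is generated by the diagonal image of $I_k$. Also by induction, $I_1\to I_k$ is surjective. So this image is $Q\ot_RD_k$, which proves the claim.

Now compute $\HH^*(\fg_1\setminus\cN,\cO\ot X)$ with the \v Cech resolution for the affine open sets $c_i\ne0$. Its terms are direct limits of modules with good filtrations, so they are $G_0$-acyclic. We obtain a spectral sequence with finitely many columns,
\[
H^a(U,Q)_b\Longrightarrow\HH^{a+b}(\fg_1\setminus\cN,\cO\ot X).
\]
For $a>0$, the group $H^a(U,R_j)$ vanishes unless $a=j-1$. In that case it lies in degrees $b\le-(4+8+\dots+4j)$, and so $a+b<0$. Also $H^0(U,R_j)$ agrees with $R_j$ in nonnegative degrees. By \eqref{eq:Q},
\[
\HH^t(\fg_1\setminus\cN,\cO\ot X)=Q_t\qquad(t\ge0).
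\]

The long exact sequence with supports in $\cN$ thus contains
\[
\HH^t_\cN\longrightarrow H^t(V)\xrightarrow{\ \rho_+\ }Q_t\longrightarrow\HH^{t+1}_\cN\qquad(t\ge0).
\]
Apply Proposition \ref{prop:cone}. For $t=0$ we get the stated exact sequence, since $Q_0\cong I_1$. For $t>0$, the map $\rho_+:H^t(V)\to Q_t$ is bijective. As $\rho_0$ is the identity in degree zero, $\rho$ is injective. As $Q$ is generated by $Q_0=\rho_+(I_0)$, the module $H^*(V)$ is generated by $I_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The ring $R$ is concentrated in even degrees, so (1) follows from Proposition \ref{prop:structure}. Part (2) follows from the same proposition and the naturality in Lemma \ref{lem:origin}.
\end{proof}

\section{The general linear supergroup}

Now let $V$ have superdimension $(m|n)$, and let $G=\GL(V)$.

\begin{theorem}\label{thm:gl}
The map $\kk\Sym_r\to\End_G(V^{\ot r})$ is surjective for all $r$ if and only if $mn=0$ or $p>m+n$. When $p>m+n$, the dimension of $\End_G(V^{\ot r})$ is the same as in characteristic zero.
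\end{theorem}
\begin{proof}
Necessity is \cite[Theorem B(ii)]{CEKO}, and the case $mn=0$ is in \cite{DP}. Assume $mn\ne0$ and $p>m+n$. We follow the proof of Theorem \ref{thm:fft}, with $G_0=\GL(V_0)\times\GL(V_1)$ and $X=V^{\ot r}\ot(V^*)^{\ot r}$. The changes are as follows.

\emph{The origin and the orbits with $x^2\neq0$.}
The space $\fg_1$ of all odd operators is the sum of two small modules, and has trivial determinant. Its nilpotent orbits are classified by graded Jordan type and have smooth stabilisers. The proofs of Lemmas \ref{lem:origin} and \ref{lem:curved} apply, with $m+n$ in place of $m+2n$.

\emph{The orbits with $x^2=0$.}
Write
\[
V=A_0\oplus A_1\oplus V'\oplus xA_0\oplus xA_1,
\]
where $A_i$ is a complement to $\ker x$ in $V_i$, and $V'$ is a complement to $\operatorname{im}x$ in $\ker x$. Put $k_i=\dim A_i$ and $k=k_0+k_1$. Then $V'$ has superdimension $(m'|n')=(m-k|n-k)$. We have $K=L\ltimes N$, where $L\cong\Gm\times\GL(A_0)\times\GL(A_1)\times G_0'$, and $N$ is the unipotent radical of the stabiliser in $G_0$ of the flag $\operatorname{im}x\subseteq\ker x$.

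Since $2k+m'+n'<p$, we can choose $\alpha_0+\alpha_1=1$ with $p\alpha_0>k+m'$ and $p\alpha_1>k+n'$. Give $A_0,A_1,V',xA_0,xA_1$ the weights $-\alpha_0,-\alpha_1,0,\alpha_1,\alpha_0$. The list \eqref{eq:W} becomes
\[
\begin{array}{ll}
\Hom(A_0,V_0'),\ \Hom(V_0',xA_1)&\text{of weight }\alpha_0,\\
\Hom(A_1,V_1'),\ \Hom(V_1',xA_0)&\text{of weight }\alpha_1,\\
\Hom(A_0,xA_1)&\text{of weight }2\alpha_0,\\
\Hom(A_1,xA_0)&\text{of weight }2\alpha_1 .
\end{array}
\]
These modules are small, and satisfy \eqref{eq:ineq} by \eqref{eq:norm}. Formula \eqref{eq:nu} holds with $\gl_{k_0}\oplus\gl_{k_1}$ in place of $\gl_k$, and its summands are sums of small modules because $2k_i\le m+n$. The right side of \eqref{eq:final} becomes
\[
-k_0^2-k_1^2+k_0k_1|2\alpha_0-1|,
\]
which is negative. So Lemma \ref{lem:flat} and Proposition \ref{prop:cone} hold.

\emph{The Key Lemma.}
Put $d=\min(m,n)$, and let $W[j]$ have superdimension $(j|j)$. Restriction to $V[j]$ now means projection of $X$ onto its analogue for $V[j]$. The characteristic polynomials of $x^2$ on $V_0$ and $V_1$ are $\tau^{m-d}q_x(\tau)$ and $\tau^{n-d}q_x(\tau)$, and $c_i$ has degree $2i$. By \cite{DP}, the invariants of $\gl(W[j])_1$ are the conjugation invariant functions of $x^2|_{W[j]_1}$, so they again form $R_j$.

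In Lemma \ref{lem:split}, use $q''(x^2)$ and the variety of all even idempotents of rank $(k|k)$. In Proposition \ref{prop:structure}, the inequality $a+b<0$ still holds, since $j-1<2+4+\dots+2j$. This proves Lemma \ref{lem:key} for $G$.

\emph{The first fundamental theorem.}
Take $\theta=1$, so that $M_r=\fo\Sym_r$. Let $\pi_i$ be the projection of $V$ onto $V_i$. Replace $\beta=\beta_0+\beta_1$ by $1=\pi_0+\pi_1$, and put $\kappa_i(\sigma)=\sigma\circ\pi_i^{\ot r}$. By \cite{DP}, $X^{G_0}$ is spanned by the two-sided translates of the operators $\pi_0^{\ot a}\ot\pi_1^{\ot(r-a)}$. In place of Theorem \ref{thm:known}(1) we use the theorem of Berele and Regev \cite{BR}: over $\Q$ the map $\kappa$ is surjective, and its kernel is the sum of the $\Sigma_\la$ with $\la_{m+1}>n$.

Every $\la\subseteq(n^m)$ is a $p$-core, so $M_r[\la]\ot\kk$ is a simple bimodule. Lemma \ref{lem:box} applies with $(a,b)=(m,n)$. Steps 1--4 in the proof of Theorem \ref{thm:fft} now give both assertions.
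\end{proof}

\end{document}
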